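\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheoremstyle{key}{3pt}{3pt}{}{}{\itshape}{:}{.5em}{}
\theoremstyle{key}
\newtheorem*{JEL}{JEL subject classification}
\newtheorem*{keywords}{Keywords}

\newcommand{\ql}{\underline{q}}

\title{\textbf{Strategic Irreversible Investment\\ as a Static Problem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent This paper gives a short proof of the theorem of Steg (2024) that a duopoly with divisible, irreversible investment has Markov perfect equilibria with positive option values. One integration by parts bounds each firm's payoff by an average of static profits, evaluated at the running maximum of demand. The resulting static problem has two variables and the same solution for both firms, and following this solution attains the bound. The proof covers all parameters and states of the original theorem and needs neither a candidate value function nor a verification theorem.
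\end{abstract}

\begin{JEL}
C61, C73, D25, D43, L13
\end{JEL}

\begin{keywords}
Irreversible investment, Duopoly, Markov perfect equilibrium, Running maximum
\end{keywords}

\section{Introduction}

A firm that postpones an irreversible investment keeps an option, but it risks that a rival invests first. When capital is perfectly divisible, every profitable unit is exposed to such preemption. It is therefore not obvious that any option value can survive among firms that observe each other and react.

Much of the literature avoids this question by letting firms commit to their investment plans.\footnote{See \cite{Grenadier02} and \cite{Steg12} for such open-loop equilibria, and \cite{BackPaulsen09} for their failure to be subgame perfect and the obstacles to defining closed-loop strategies. \cite{NovyMarx09} studies strategies by which the smaller firm preempts the larger one.}
\citet{Steg24} answers it for closed-loop strategies. He introduces a notion of Markov perfect equilibrium that admits singular control, and his main result (Theorem~3 there) is a family of equilibria in which investment occurs at prices above the competitive threshold. The proof is by dynamic programming and rests on a verification theorem and nine lemmas. Its candidate value function is defined by an improper integral, and the effect of the rival's capital on that function is controlled by comparing mixed second derivatives, in a calculation that is only partly displayed.

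This paper proves the same theorem without dynamic programming. The starting point is that the rival invests only when demand is at a record high. Between records, a firm's revenue per unit of the demand shock can therefore only rise. This fact and an integration by parts bound the payoff from any deviation by an average of static profits, in which demand is replaced by its running maximum. It remains to maximize a function of two capital stocks for each level of that maximum. Both firms turn out to prefer the same pair, which is obtained by always giving new capital to the smaller firm. Discrete investments, whether at time zero or later, need no separate treatment.

The model, the equilibrium concept, the strategies, and the equilibrium outcome are all due to \citet{Steg24}. Valuing a stream through a running supremum is also an established idea. It underlies the representation approach of \cite{BankRiedel01}, \cite{BankElKaroui04}, and \cite{RiedelSu11}, as well as the record-setting news principles of \cite{Boyarchenko04}.\footnote{\cite{FerrariSalminen16} combine the representation approach with the Wiener--Hopf factorization, and \cite{Steg12} applies it to open-loop equilibria. The auxiliary process in Appendix~\ref{app:bound} is a variant of the martingales of \cite{Kennedy76} and \cite{AzemaYor79}.}
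The contribution here is to turn this idea into an upper bound that is valid against a rival who reacts, and to solve the static problem that results. No result from these works is used. The only tools are It\^o's formula, integration by parts, and optional stopping.

Sections~\ref{sec:model} and~\ref{sec:eql} recall the game and its equilibrium concept. Section~\ref{sec:approach} states the payoff bound, and Section~\ref{sec:dynamic} derives the equilibrium theorem from it. Section~\ref{sec:discussion} reads off the equilibrium payoffs. Two appendices supply the remaining steps in full.

\section{Model}\label{sec:model}

There are two firms $i\in\{1,2\}$, and $-i$ denotes the rival of $i$. Demand is driven by a geometric Brownian motion
\begin{equation*}
dX_t=\mu X_t\,dt+\sigma X_t\,dB_t,\qquad X_0=x>0,
\end{equation*}
where $\sigma\neq 0$ and $B$ is a Brownian motion for a given filtration.\footnote{The filtration is taken to be right-continuous and complete. This is no restriction, because augmenting it only adds deviations, and the equilibrium outcome below is adapted to $X$.}
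A firm with capital $a$ whose rival has capital $b$ earns the profit flow
\begin{equation*}
\pi(x,a,b)=x(a+b)^{-1/\gamma}a,\qquad\gamma>1.
\end{equation*}
Both firms discount at the rate $r>0$, and $r>\gamma\mu+\frac12\gamma(\gamma-1)\sigma^2$. Equivalently, the positive root $\beta$ of
\begin{equation}\label{beta}
\beta\mu+\tfrac12\beta(\beta-1)\sigma^2=r
\end{equation}
exceeds $\gamma$. In particular $r>\mu$. The investment threshold for the price under perfect competition \citep{Leahy93} is
\begin{equation*}
p^*=(r-\mu)\frac{\beta}{\beta-1}.
\end{equation*}

Given a state $(x,q^1,q^2)$, an \emph{outcome} is a pair $(Q^1,Q^2)$ of adapted, nondecreasing, right-continuous processes with $Q^i_0\geq q^i$ and finite expected investment cost. Capital has unit price and the initial jump $Q^i_0-q^i$ must be paid for. By Tonelli's theorem, the cost is thus
\begin{equation}\label{cost}
E\int_{[0,\infty)}e^{-rt}\,dQ^i_t=E\int_0^\infty re^{-rt}Q^i_t\,dt-q^i.
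\end{equation}
The payoff of firm $i$ is
\begin{equation*}
\Pi(Q^i,Q^{-i})=E\int_0^\infty e^{-rt}\pi(X_t,Q^i_t,Q^{-i}_t)\,dt-E\int_{[0,\infty)}e^{-rt}\,dQ^i_t.
\end{equation*}

\section{Equilibrium concept}\label{sec:eql}

Following \citet{Steg24}, a strategy $\phi^i$ names the least capital that firm $i$ wants to hold, given the shock and the rival's capital. An outcome is \emph{consistent with} $\phi^i$ if
\begin{equation}\label{consistent}
Q^i_t=q^i\vee\sup_{0\leq s\leq t}\phi^i(X_s,Q^{-i}_s)\qquad\text{for all }t\geq 0.
\end{equation}
Several outcomes may be consistent with both strategies. The equilibrium concept deals with this by letting a deviating firm pick any outcome that respects the strategy of its rival.

\begin{definition}\label{def:MPE}
The strategies $(\phi^1,\phi^2)$ form a \emph{Markov perfect equilibrium} for initial capital stocks $(q^1_0,q^2_0)$ if each state $(x,q^1,q^2)$ with $q^1\geq q^1_0$ and $q^2\geq q^2_0$ has an outcome $(\hat Q^1,\hat Q^2)$ that is consistent with both strategies and satisfies
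\begin{equation*}
\Pi(\hat Q^i,\hat Q^{-i})\geq\Pi(Q^i,Q^{-i})
\end{equation*}
for $i=1,2$ and every outcome $(Q^1,Q^2)$ consistent with $\phi^{-i}$.
\end{definition}

\section{Solution approach}\label{sec:approach}

\subsection{Reflection strategies}

Fix a lower bound $\ql\geq 0$ for capital stocks. Call a function $\bar X$ on $[\ql,\infty)^2$ a \emph{trigger} if it is continuous, symmetric, strictly increasing in each argument, and such that
\begin{equation}\label{growth}
\underline p\,(a+b)^{1/\gamma}\leq\bar X(a,b)\leq\bar p\,(a+b)^{1/\gamma}
\end{equation}
for some positive constants $\underline p$ and $\bar p$. The associated \emph{reflection strategy} is\footnote{\citet{Steg24} minimizes over $a\geq 0$. Values below $\ql$ have no effect in \eqref{consistent} when $q^i\geq\ql$, so the consistent outcomes are the same.}
\begin{equation*}
\phi(x,b)=\min\{a\geq\ql\mid x\leq\bar X(a,b)\}.
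\end{equation*}
For $a,b\geq\ql$, strict monotonicity of the trigger gives
\begin{equation}\label{phi}
\phi(x,b)\leq a\iff x\leq\bar X(a,b),\qquad\quad x=\bar X(a,b)\implies\phi(x,b)=a.
\end{equation}

\subsection{Payoff bound}

Let $M_t=\max_{s\leq t}X_s$ be the running maximum of the shock, and let $\tau_m$ be the first time at which $X$ reaches a level $m\geq x$. By \eqref{beta}, $e^{-rt}X_t^\beta$ is a martingale. It is bounded up to $\tau_m$ and tends to zero on $\{\tau_m=\infty\}$, so optional stopping yields
\begin{equation*}
E\int_0^\infty re^{-rt}\mathbf 1_{\{M_t\geq m\}}\,dt=E\left[e^{-r\tau_m}\right]=(x/m)^\beta.
\end{equation*}
Hence, for any measurable $h$ that is nonnegative or makes the right-hand side converge absolutely,
\begin{equation}\label{pareto}
E\int_0^\infty re^{-rt}h(M_t)\,dt=\int_x^\infty h(m)\,\beta x^\beta m^{-\beta-1}\,dm.
\end{equation}

The case $h(m)=m$ motivates the approach. It shows that the streams $X_t$ and $(r/p^*)M_t$ have the same present value when the shock starts at its maximum. When the shock is below its maximum, the second stream is worth more. Replacing the first stream by the second should therefore overstate a firm's revenue, as long as nobody reduces that revenue between records. The next theorem confirms this. It is stated in terms of the \emph{static profit}
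\begin{equation*}
u(m,a,b)=\pi(m,a,b)-p^*a.
\end{equation*}

\begin{theorem}[Payoff bound]\label{thm:bound}
Let $\phi^{-i}=\phi$ be the reflection strategy for a trigger $\bar X$, and let $q^1,q^2\geq\ql$. Every outcome consistent with $\phi^{-i}$ satisfies $M_t\leq\bar X(Q^i_t,Q^{-i}_t)$ for all $t$, and
\begin{equation}\label{bound}
\Pi(Q^i,Q^{-i})\leq q^i+\frac1{p^*}\,E\int_0^\infty re^{-rt}u(M_t,Q^i_t,Q^{-i}_t)\,dt.
\end{equation}
Equality holds if $Q^i_t$ is a function of $M_t$ alone.
\end{theorem}

Appendix~\ref{app:bound} proves Theorem~\ref{thm:bound}. Its use is that the right-hand side of \eqref{bound} can be maximized separately at each date and on each path.

\section{Dynamic price triggers}\label{sec:dynamic}

Fix $c\geq 0$, put $\ql=c(2\gamma-1)/p^*$, and let
\begin{equation}\label{trigger}
\bar X(a,b)=\left(p^*+\frac{c}{a\vee b}\right)(a+b)^{1/\gamma},\qquad a,b\geq\ql,
\end{equation}
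where the fraction is read as zero if $c=0$. This is a trigger by Lemma~\ref{lem:trigger} in Appendix~\ref{app:dynamic}. Investment thus occurs when the price reaches $p^*$ plus a markup that falls with the capital of the larger firm.

\begin{theorem}[\citealp{Steg24}, Theorem~3]\label{thm:main}
For every $c\geq 0$, the reflection strategies $\phi^1=\phi^2=\phi$ for the trigger \eqref{trigger} form a Markov perfect equilibrium for all initial capital stocks $q^1_0,q^2_0\geq c(2\gamma-1)/p^*$.
\end{theorem}

\begin{proof}
Fix a state with $q^1,q^2\geq\ql$. For each level $m>0$, raise a common floor under the two capital stocks until the trigger is at least $m$:
\begin{equation}\label{floor}
\ell(m)=\min\{l\geq q^1\wedge q^2\mid m\leq\bar X(q^1\vee l,q^2\vee l)\},\qquad\hat q^i(m)=q^i\vee\ell(m).
\end{equation}
Let $\hat Q^i_t=\hat q^i(M_t)$. By Lemma~\ref{lem:outcome}, $(\hat Q^1,\hat Q^2)$ is an outcome and is consistent with both strategies. By Lemma~\ref{lem:static}, for each $i$ the pair $(\hat q^i(m),\hat q^{-i}(m))$ solves the static problem
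\begin{equation}\label{static}
\max\;u(m,a,b)\qquad\text{s.t.}\quad a\geq q^i,\quad b\geq q^{-i},\quad m\leq\bar X(a,b).
\end{equation}

Now take any outcome consistent with $\phi^{-i}$. By Theorem~\ref{thm:bound}, $(Q^i_t,Q^{-i}_t)$ is feasible in \eqref{static} for $m=M_t$, and so
\begin{align*}
\Pi(Q^i,Q^{-i})&\leq q^i+\frac1{p^*}\,E\int_0^\infty re^{-rt}u(M_t,Q^i_t,Q^{-i}_t)\,dt\\
&\leq q^i+\frac1{p^*}\,E\int_0^\infty re^{-rt}u(M_t,\hat Q^i_t,\hat Q^{-i}_t)\,dt=\Pi(\hat Q^i,\hat Q^{-i}).
\end{align*}
The last step is the equality case of Theorem~\ref{thm:bound}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The static problem explains why the firms agree on an outcome. The lower bound on capital stocks keeps marginal revenue from exceeding $p^*$, so no firm wants more capital than the trigger requires. On the curve $\bar X(a,b)=m$, the static profit is simply $c\,a/(a\vee b)$. A firm gains from catching up with its rival, but it gains nothing from pulling ahead. The smaller firm can therefore be given all new capital at no loss to the larger one.

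The proof also delivers the equilibrium payoffs. By \eqref{pareto},
\begin{equation*}
\Pi(\hat Q^i,\hat Q^{-i})=q^i+\frac1{p^*}\int_x^\infty u\bigl(m,\hat q^i(m),\hat q^{-i}(m)\bigr)\,\beta x^\beta m^{-\beta-1}\,dm.
\end{equation*}
If $x\geq\bar X(q^1,q^2)$ and $q^i\geq q^{-i}$, then $u=c$ throughout this integral, and the payoff is exactly $q^i+c/p^*$. Moreover, a larger $c$ enlarges the feasible set in \eqref{static} and leaves the objective unchanged. Both payoffs are hence nondecreasing in $c$ for $0\leq c\leq p^*(q^1\wedge q^2)/(2\gamma-1)$, which proves the Pareto ranking described in \citet[Section~8]{Steg24}.

The argument relies on the multiplicative geometric Brownian shock of Theorem~\ref{thm:main}. It does not replace the verification theorem of \citet{Steg24} for other diffusions and profit functions. The case $c=0$ gives his equilibrium with a constant price threshold, but his separate result that no other constant threshold is an equilibrium is not reproved here.

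\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:bound}}\label{app:bound}

\emph{Revenue does not fall between records.} Consistency and \eqref{phi} give $X_s\leq\bar X(Q^i_s,Q^{-i}_s)$ for all $s$. Since the right-hand side is nondecreasing in $s$, also $M_t\leq\bar X(Q^i_t,Q^{-i}_t)$. By \eqref{growth}, aggregate capital is then at least $(x/\bar p)^\gamma>0$. So the process
\begin{equation*}
F_t=Q^i_t\,(Q^i_t+Q^{-i}_t)^{-1/\gamma}
\end{equation*}
is adapted, right-continuous, and of finite variation on bounded intervals. Firm $i$'s profit flow is $X_tF_t$, and
\begin{equation}\label{dominated}
0\leq X_tF_t\leq M_tF_t\leq\bar p\,Q^i_t.
\end{equation}

The open set $\{t>0\mid X_t<M_t\}$ is a countable union of disjoint open intervals, on each of which $M$ is constant. Let $I$ be one of them and $s$ its left endpoint. For $t\in I$,
\begin{equation*}
X_t<M_s\leq\bar X(Q^i_s,Q^{-i}_s)\leq\bar X(Q^i_t,Q^{-i}_s),
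\end{equation*}
so $\phi(X_t,Q^i_t)\leq Q^{-i}_s$ by \eqref{phi}. Consistency now forces $Q^{-i}$ to be constant on $I$. As $a(a+b)^{-1/\gamma}$ is increasing in $a$, it follows that $F$ is nondecreasing on $I$. If $Q^i_t$ is a function of $M_t$, then $F$ is constant on $I$.

\medskip\noindent
\emph{Integration by parts.} The function $g(z)=1-(\beta z-z^\beta)/(\beta-1)$ decreases from $1$ to $0$ on $[0,1]$. Thus the continuous process
\begin{equation*}
J_t=e^{-rt}M_t\,g(X_t/M_t)=e^{-rt}\left(M_t-\frac{\beta}{\beta-1}X_t+\frac{1}{\beta-1}X_t^\beta M_t^{1-\beta}\right)
\end{equation*}
satisfies $0\leq J_t\leq e^{-rt}M_t$ and vanishes whenever $X_t=M_t$, in particular at $t=0$. Only the intervals $I$ contribute to an integral of $J$, and therefore
\begin{equation}\label{sign}
\int_{(0,T]}J_t\,dF_t\geq 0\qquad\text{for all }T,
\end{equation}
with equality if $Q^i_t$ is a function of $M_t$.

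It\^o's formula, together with \eqref{beta} and the definition of $p^*$, gives
\begin{equation*}
dJ_t=e^{-rt}\Bigl[(p^*X_t-rM_t)\,dt+\bigl(1-(X_t/M_t)^\beta\bigr)\,dM_t+\sigma X_t\,g'(X_t/M_t)\,dB_t\Bigr].
\end{equation*}
The $dM$ term is zero, because $M$ increases only when $X=M$. Since $J$ is continuous and $F$ has finite variation, integration by parts yields
\begin{equation}\label{parts}
J_TF_T+\int_0^Te^{-rt}(rM_t-p^*X_t)F_t\,dt=\int_{(0,T]}J_t\,dF_t+N_T,
\end{equation}
where $N$ is a continuous local martingale with $N_0=0$.

\medskip\noindent
\emph{Passing to the limit.} Let $\Lambda_T=\bar p\int_T^\infty re^{-rt}Q^i_t\,dt$. The investment cost is finite, so $E[\Lambda_0]<\infty$ by \eqref{cost}, and $\Lambda_T\downarrow 0$ almost surely. By \eqref{dominated} and the monotonicity of $Q^i$,
\begin{equation*}
0\leq J_TF_T\leq\bar p\,e^{-rT}Q^i_T\leq\Lambda_T,\qquad\int_0^\infty e^{-rt}\lvert rM_t-p^*X_t\rvert F_t\,dt\leq\Bigl(1+\frac{p^*}{r}\Bigr)\Lambda_0.
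\end{equation*}
Take expectations in \eqref{parts} at bounded stopping times $T_n\uparrow\infty$ that localize $N$. Then \eqref{sign} and dominated convergence give
\begin{equation*}
E\int_0^\infty e^{-rt}X_tF_t\,dt\leq\frac1{p^*}\,E\int_0^\infty re^{-rt}M_tF_t\,dt<\infty,
\end{equation*}
with equality if $Q^i_t$ is a function of $M_t$. Subtracting the cost \eqref{cost} proves \eqref{bound} and its equality case.\qed

\section{Lemmas for the proof of Theorem~\ref{thm:main}}\label{app:dynamic}

Throughout, $\bar X$ is given by \eqref{trigger}. The choice of $\ql$ implies that
\begin{equation}\label{key}
c\bigl((\gamma-1)a+\gamma b\bigr)\leq c(2\gamma-1)(a\vee b)\leq p^*a\,(a\vee b)\qquad\text{for all }a,b\geq\ql.
\end{equation}

\begin{lemma}\label{lem:trigger}
The function $\bar X$ is a trigger.
\end{lemma}

\begin{proof}
It is continuous and symmetric, and \eqref{growth} holds with $\underline p=p^*$ and $\bar p=2p^*$. Strict monotonicity in $a$ is evident if $c=0$, and also on $\{a\leq b\}$. If $c>0$ and $a>b$, the first inequality in \eqref{key} is strict, so
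\begin{equation*}
\frac{\partial\bar X}{\partial a}=\frac{(a+b)^{1/\gamma-1}}{\gamma a^2}\Bigl(p^*a^2-c\bigl((\gamma-1)a+\gamma b\bigr)\Bigr)>0.\qedhere
\end{equation*}
\end{proof}

By Lemma~\ref{lem:trigger}, the map $l\mapsto\bar X(q^1\vee l,q^2\vee l)$ is continuous, strictly increasing, and unbounded on $[q^1\wedge q^2,\infty)$. Hence the pair $\hat q=(\hat q^1,\hat q^2)$ in \eqref{floor} is well defined, continuous, and nondecreasing in $m$, and
\begin{equation}\label{binding}
m\leq\bar X(\hat q(m)),\quad\text{with equality whenever }\hat q(m)\neq(q^1,q^2).
\end{equation}

\begin{lemma}\label{lem:outcome}
The pair $\hat Q_t=\hat q(M_t)$ is an outcome, and it is consistent with $\phi^1=\phi$ and $\phi^2=\phi$.
\end{lemma}

\begin{proof}
Each $\hat Q^i$ is adapted, continuous, nondecreasing, and at least $q^i$. By \eqref{binding} and \eqref{trigger}, $\hat Q^1_t+\hat Q^2_t\leq(q^1+q^2)\vee(M_t/p^*)^\gamma$. The investment cost \eqref{cost} is thus finite by \eqref{pareto} and $\beta>\gamma$.

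For $s\leq t$, \eqref{binding} gives $X_s\leq\bar X(\hat Q_s)$, so $\phi(X_s,\hat Q^{-i}_s)\leq\hat Q^i_s\leq\hat Q^i_t$. This proves ``$\geq$'' in \eqref{consistent}, and equality if $\hat Q^i_t=q^i$. If $\hat Q^i_t>q^i$, choose $s\leq t$ with $X_s=M_t$. Then $\hat Q_s=\hat Q_t$, and $X_s=\bar X(\hat Q_s)$ by \eqref{binding}. So $\phi(X_s,\hat Q^{-i}_s)=\hat Q^i_t$ by \eqref{phi}, and equality holds again.
\end{proof}

\begin{lemma}\label{lem:static}
For each $i$ and $m>0$, the pair $(\hat a,\hat b)=(\hat q^i(m),\hat q^{-i}(m))$ solves \eqref{static}.
\end{lemma}

\begin{proof}
The pair is feasible by \eqref{binding}. At any feasible $(a,b)$, the price $m(a+b)^{-1/\gamma}$ is at most $p^*+c/(a\vee b)$. This has two consequences. First,
\begin{equation}\label{rent}
u(m,a,b)\leq c\,\frac{a}{a\vee b},\quad\text{with equality if }m=\bar X(a,b).
\end{equation}
Second, by \eqref{key},
\begin{align*}
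\frac{\partial u}{\partial a}&\leq\left(p^*+\frac{c}{a\vee b}\right)\frac{(\gamma-1)a+\gamma b}{\gamma(a+b)}-p^*\\
&=\frac{1}{\gamma(a+b)}\left(\frac{c\bigl((\gamma-1)a+\gamma b\bigr)}{a\vee b}-p^*a\right)\leq 0.
\end{align*}
Clearly also $\partial u/\partial b\leq 0$.

Let $(a,b)$ be feasible. If $a\geq\hat a$ and $b\geq\hat b$, then the segment from $(\hat a,\hat b)$ to $(a,b)$ is feasible, and $u$ is nonincreasing along it.

Otherwise $(\hat a,\hat b)\neq(q^i,q^{-i})$, so $m=\bar X(\hat a,\hat b)$ by \eqref{binding}. By \eqref{rent}, it then suffices to show that
\begin{equation*}
\frac{a}{a\vee b}\leq\frac{\hat a}{\hat a\vee\hat b}.
\end{equation*}
If $\hat a\geq\hat b$, the right-hand side is one. If $\hat a<\hat b$, then $\hat b$ lies above the floor $\ell(m)$, so $\hat b=q^{-i}\leq b$. In the present case this requires $a<\hat a$. Hence $a<\hat a<\hat b\leq b$, and the inequality follows.
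\end{proof}

\end{document}
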